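\documentclass[a4paper,11pt]{article}
\usepackage[left=2.5cm,right=2.5cm,top=3cm,bottom=3cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,bm}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{Lemma}[theorem]{Lemma}
\newtheorem{Proposition}[theorem]{Proposition}
\newtheorem{Corollary}[theorem]{Corollary}
\newtheorem{Condition}[theorem]{Condition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{definition}
\newtheorem{Example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\BB}{\mathfrak{B}}

\begin{document}

\title{Departure Processes of Single-Server Queues:\\ Rationality and the Olivier--Walrand Conjecture}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We determine when the departure process of a stationary single-server queue is a rational arrival process (RAP). For an arbitrary stationary ergodic input and i.i.d.\ service times with an arbitrary law of positive mean, this happens only if the queue is M/M/1. As a special case we prove the 1994 conjecture of Olivier and Walrand that no other MAP/PH/1 queue has a Markovian arrival process as its output. The proof rests on a rigidity theorem. If the service times are not constant and the queue length is unbounded, then an interdeparture sequence of finite rank, such as one generated by a finite hidden Markov chain, must be i.i.d., and its law must be an exponential tilt of the service law. We give applications to tandem queues, queueing fixed points and RAP-modulated fluid processes.
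\end{abstract}

\section{Introduction}

A \emph{rational arrival process} (RAP) is a point process whose first $n$ intervals have, for every $n$, a joint density of the form
\begin{equation}\label{eq:rap}
\bm{\alpha}e^{Cx_1}De^{Cx_2}D\cdots e^{Cx_n}D\bm{1},\qquad x_1,\dots,x_n>0,
\end{equation}
for a row vector $\bm\alpha$ and real square matrices $C$ and $D$. Asmussen and Bladt \cite{AB} show that RAPs are the point processes whose conditional laws, given the past, span a finite-dimensional space. The class contains the Markovian arrival processes (MAPs), and is strictly larger; see \cite{Peralta} for a recent example. Bean and Nielsen \cite{BN} and Bean, Nguyen, Nielsen and Peralta \cite{BNNP} prove that the matrix-analytic solutions of quasi-birth-and-death processes and of fluid queues remain valid under RAP modulation. A queue fed by a RAP is therefore tractable.

To carry such an analysis through a network, one needs the \emph{output} of a queue to be tractable as well. Burke \cite{Burke} shows that the stationary M/M/1 queue has Poisson output, and it is natural to hope that a class as rich as the MAPs or the RAPs contains further examples. Olivier and Walrand \cite{OW} conjectured that there are none among MAP/PH/1 queues: the departure process should be a finite MAP only for the stationary M/M/1 queue. They proposed a proof for the MMPP/M/1 queue, based on the dimension of a filter. Bean, Green and Taylor \cite{BGT} found an algebraic error in it, which reopened even that case. The question is studied further by Green \cite{Green} and by Bean and Green \cite{BG}, and to our knowledge it has remained open. The classical converses of Burke's theorem concern renewal input and renewal output; see Daley \cite{Daley} for GI/M/1, Disney, Farrell and De Morais \cite{DFM} for M/G/1, and Berman and Westcott \cite{BW}.

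Here we prove the conjecture, and remove its assumptions on both the input and the service law. Our main result, Theorem~\ref{th:rap}, is the following.
\begin{quote}
\emph{For any stationary ergodic input, batches included, and any service law of positive mean, the departure process of a stable stationary first-come first-served single-server queue is a RAP if and only if the input is Poisson and the service law is exponential.}
\end{quote}
Thus no non-Poisson RAP is the output of such a queue, however the input is designed.

The obstruction is not specific to matrix exponentials. We work with interdeparture sequences of \emph{finite rank}, which include all finite hidden Markov and Markov renewal sequences with arbitrary interval laws. Theorem~\ref{th:rigid} states that, if the service times are not constant and the queue length is unbounded, finite rank forces the interdeparture times to be i.i.d.\ with an exponentially tilted service law. Studying the filter of the queue given its past output is the idea of \cite{OW}, and exponential tilts of the service law appear at the level of large deviations in the work of Ganesh, O'Connell and Prabhakar \cite{GOP}. What is new is the passage from the first to the second. A very long queue reveals the server, and in finite rank this behaviour at infinity determines the whole output.

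In Section~\ref{sec:model} we define the queue and show that the law of its output determines the law of its state. We prove the rigidity theorem in Section~\ref{sec:rigid}, and deduce in Section~\ref{sec:zero} that the queue is M/M/1. Section~\ref{sec:app} contains the applications.

\section{The queue and its state process}\label{sec:model}

\subsection{Definition}

Customer $n\in\mathbb Z$ arrives at time $a_n$, where $a_0=0$ and $a_n-a_{n-1}=X_n\ge0$, and requires service time $S_n\ge0$. The following is in force throughout.

\begin{Condition}\label{cond:basic}
The sequence $\{X_n\}$ is stationary and ergodic. The sequence $\{S_n\}$ is i.i.d.\ and independent of $\{X_n\}$. Moreover $0<\EE S_0<\EE X_0<\infty$.
\end{Condition}

By Loynes \cite{Loynes}, the stationary departure times $d_n=\sup_{j\le n}(a_j+S_j+\dots+S_n)$ are finite and satisfy $d_n=\max(d_{n-1},a_n)+S_n$. We write
\[
\tau_n:=d_n-d_{n-1},\qquad N_n:=\#\{j>n:a_j\le d_n\}
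\]
for the interdeparture times and for the number of customers left behind. The sequence $\{(X_n,S_n)\}$ is ergodic, being the product of an ergodic and an i.i.d.\ sequence. Hence so is every stationary sequence built from it. We say that the queue \emph{is M/M/1} if the $X_n$ are i.i.d.\ exponential and $S_0$ is exponential.

The next notion is classical for finite alphabets \cite{Heller}. Let $\mathcal P:=\sigma(\tau_n:n\le0)$.

\begin{definition}
The \emph{rank} of $\{\tau_n\}$ is the dimension of the linear space of signed measures
\[
\EE\big[Z;(\tau_1,\tau_2,\dots)\in\cdot\,\big],\qquad Z\text{ bounded and }\mathcal P\text{-measurable}.
\]
\end{definition}

The rank equals one if and only if the sequence is i.i.d.

\begin{Example}[RAP]\label{ex:rap}
We say that \emph{the departure process is a RAP} if $(\tau_1,\dots,\tau_n)$ has density \eqref{eq:rap} for every $n$. This holds if the time-stationary version of the departure process is a RAP: differentiating the Palm inversion formula in $x_1$ only replaces $\bm\alpha$ by a multiple of $\bm\alpha C$.

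Suppose $Z$ is a compactly supported function of finitely many past intervals. Then the associated measure has densities \eqref{eq:rap} with another row vector in place of $\bm\alpha$. Such $Z$ are dense in $L^1(\mathcal P)$, so the rank is at most the order of $C$.
\end{Example}

\begin{Example}[Hidden Markov sequence]
Suppose that the law of $(J_n,\tau_n)$, given all earlier pairs, depends only on $J_{n-1}\in\{1,\dots,m\}$. Then the rank is at most $m$, whatever the laws of the intervals.
\end{Example}

\subsection{Preliminaries}

Let $c$ be the essential infimum of $S_0$, let $G$ be the law of $S_0-c$, and put $Y_n:=\tau_n-c$. Note that $0$ belongs to the support of $G$.

Let $\BB$ be the set of nondecreasing sequences $\bm b=(b_1,b_2,\dots)$ in $[0,\infty)$, with the product topology and the convention $b_0=0$. Define
\[
\sigma\bm b:=(b_2,b_3,\dots),\qquad \Theta_t\bm b:=\big((b_i-t)^+\big)_{i\ge1}.
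\]
The \emph{state} $\bm B^n\in\BB$ after the departure of customer $n$ is given by
\[
B^n_i:=\max_{1\le j\le i}\big(a_{n+j}-d_n-(j-1)c\big)^+.
\]
When $c=0$, this is the list of the times until the subsequent customers arrive, with a zero for each customer already present. In all cases, substitution gives
\begin{equation}\label{eq:rec}
Y_{n+1}=B^n_1+(S_{n+1}-c),\qquad \bm B^{n+1}=\Theta_{Y_{n+1}}\sigma\bm B^n .
\end{equation}
The service times $S_1,S_2,\dots$ are independent of $\mathcal P\vee\sigma(\bm B^0)$. Let $\nu$ be the law of $\bm B^0$. Since $\EE X_0>c$, we have $b_i\to\infty$ $\nu$-a.s.

Operators act on measures from the right, and $\xi(F)$ denotes $\int F\,\dd\xi$. For a finite signed measure $\xi$ on $\BB$ and a bounded Borel function $f$ on $[0,\infty)$, define
\begin{align*}
\xi T_f(F)&:=\iint f(b_1+s)F(\Theta_{b_1+s}\sigma\bm b)\,G(\dd s)\,\xi(\dd\bm b),\\
\xi K(F)&:=\int_{\{b_1=0\}}F(\sigma\bm b)\,\xi(\dd\bm b).
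\end{align*}
We write $T$ for $T_f$ with $f\equiv1$, so that $\nu T=\nu$. Let $\Lambda\xi$ be the signed law of $(Y_1,Y_2,\dots)$ when \eqref{eq:rec} is started from $\xi$.

We use Titchmarsh's convolution theorem \cite{Titchmarsh} in the following form. If $m$ is a finite signed measure on $[0,\infty)$ and $m*G$ vanishes on $[0,y)$, then so does $m$. This is the usual theorem applied to the distribution functions of $m$ and $G$, the second of which is positive on $(0,\infty)$.

\begin{Lemma}\label{lem:inj}
The linear map $\Lambda$ is injective.
\end{Lemma}

\begin{proof}
We show by induction on $k$ that $\Lambda\xi=0$ implies that the marginal of $(b_1,\dots,b_k)$ under $\xi$ vanishes.

{\bf Case $k=1$.} The law of $Y_1$ is the convolution of the marginal of $b_1$ with $G$, so that marginal vanishes.

{\bf Inductive part.} If $\Lambda\xi=0$, then $\Lambda(\xi T_f)=0$ for every $f$. By the induction hypothesis, the signed law of $(Y_1,B^1_1,\dots,B^1_k)$ vanishes. Fix $0<y_1\le\dots\le y_k$ and let
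\[
m(\dd x):=\xi(b_1\in\dd x,\ b_2\le y_1,\dots,b_{k+1}\le y_k).
\]
On $\{Y_1\le y_1\}$, the inequality $b_{i+1}\le y_i$ is equivalent to $B^1_i\le y_i-Y_1$. Hence $m*G$ vanishes on $[0,y_1)$, and so does $m$. Thus $\xi(b_1\le x,b_2\le y_1,\dots,b_{k+1}\le y_k)=0$ whenever $x<y_1\le\dots\le y_k$. By right-continuity this also holds for $x=y_1$. These sets determine the marginal of $(b_1,\dots,b_{k+1})$.
\end{proof}

\subsection{Properties of the filter space}

From here to the end of Section~\ref{sec:two} we assume that $\{\tau_n\}$ has finite rank. Define
\[
V:=\big\{\EE[Z;\bm B^0\in\cdot\,]:Z\text{ bounded and }\mathcal P\text{-measurable}\big\},
\]
with the total variation norm $\|\cdot\|$. This space plays the role of the span of the orbit in \cite{AB,BNNP}.

\begin{Lemma}\label{lem:V}
\begin{enumerate}
\item[(a)] The dimension of $V$ is the rank of $\{\tau_n\}$. There is $M<\infty$ such that $|\xi|\le M\|\xi\|\nu$ for all $\xi\in V$.
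\item[(b)] The space $V$ is invariant under every $T_f$, and is spanned by the measures $\nu T_{f_1}\cdots T_{f_n}$.
\item[(c)] For $\xi\in V$, we have $n^{-1}\sum_{j<n}\xi T^j\to\xi(\BB)\nu$.
\item[(d)] The space $V$ is invariant under $K$.
\end{enumerate}
\end{Lemma}

\begin{proof}
(a) The map $\Lambda$ sends $\EE[Z;\bm B^0\in\cdot\,]$ to $\EE[Z;(Y_1,Y_2,\dots)\in\cdot\,]$, so the first claim follows from Lemma~\ref{lem:inj}. The quantity $\inf\{r:|\xi|\le r\nu\}$ is a norm on $V$, and is therefore equivalent to $\|\cdot\|$.

(b) If $\xi$ corresponds to $Z$, then $\xi T_f=\EE[Zf(Y_1);\bm B^1\in\cdot\,]$, which lies in $V$ by stationarity. The measure $\nu T_{f_1}\cdots T_{f_n}$ corresponds to $f_1(Y_{1-n})\cdots f_n(Y_0)$. Such products span a dense subspace of $L^1(\mathcal P)$, and every subspace of $V$ is closed.

(c) We have $\xi T^j(F)=\EE[ZF(\bm B^j)]$. The ergodic theorem gives convergence for each bounded $F$, which in finite dimension is convergence in norm.

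(d) Let $f_\varepsilon:=\bm 1_{[0,\varepsilon]}/G[0,\varepsilon]$ and let $F$ be bounded and continuous. As $\varepsilon\downarrow0$, the contribution of $\{b_1=0\}$ to $\xi T_{f_\varepsilon}(F)$ tends to $\xi K(F)$. The contribution of $\{b_1>0\}$ is at most $\|F\|_\infty|\xi|(0<b_1\le\varepsilon)$ in absolute value, which tends to $0$. A finite-dimensional space of measures is closed under weak convergence, so $\xi K\in V$.
\end{proof}

For bounded $f$, the operators $T_{f\bm 1_{[0,r]}}$ converge to $T_f$ on $V$ as $r\to\infty$. We use this to pass from compactly supported $f$ to general $f$.

\section{Departure sequences of finite rank}\label{sec:rigid}

We exclude degenerate queues by the following.

\begin{Condition}\label{cond:unb}
The service time $S_0$ is not a.s.\ constant, and $\PP(N_0\ge k)>0$ for all $k$.
\end{Condition}

This holds whenever $S_0$ is unbounded, because $d_0\ge S_0$ and $S_0$ is independent of the arrivals. Some such condition is needed. If $X_n\equiv2$ and $S_n$ is uniform on $\{0,1\}$, then $\tau_n=2+S_n-S_{n-1}$ has rank two.

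\subsection{Long queues}

Let $q_k:=\nu(b_k=0)$. Then $q_k\ge\PP(N_0\ge k)>0$ and $q_k\to0$. The measure $\xi K^k$ is the image under $\sigma^k$ of the restriction of $\xi$ to $\{b_k=0\}$. Hence Lemma~\ref{lem:V}(a) gives, for the operator norm on $V$,
\[
q_k\le\|K^k\|\le Mq_k .
\]
So $K$ is not nilpotent and $K^k\to0$. Its spectral radius $\rho$ therefore lies in $(0,1)$, and $q_k\ge\rho^k/M$.

We now use the usual Perron--Frobenius construction. For $0<z<1/\rho$ put
\[
\omega(z):=\sum_{k\ge0}z^kq_k,\qquad P_z:=\frac1{\omega(z)}\sum_{k\ge0}z^kK^k .
\]
Then $\|P_z\|\le M$, and $\omega(z)\to\infty$ as $z\uparrow1/\rho$. Fix a sequence $z_m\uparrow1/\rho$ along which $P_{z_m}$ converges, and call the limit $P$. Since $P_z(I-zK)=I/\omega(z)$, we have $PK=KP=\rho P$. In particular $\pi:=\nu P$ is a probability measure in $V$ with $\pi K=\rho\pi$.

Splitting according to the number of initial zeros of $\bm b$ gives
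\[
\xi(b_k\le t)=\xi K^k(\BB)+\sum_{j=0}^{k-1}\xi K^j(b_1>0,\,b_{k-j}\le t).
\]
Hence
\begin{equation}\label{eq:abel}
\frac1{\omega(z)}\sum_{k\ge0}z^k\xi(b_k\le t)=\xi P_z(\BB)+\sum_{i\ge1}z^i\,\xi P_z(b_1>0,\,b_i\le t),
\end{equation}
first for nonnegative $\xi\in V$, with infinite values allowed.

The next lemma says that a long queue is not created in bounded time from an empty one. No regularity of the input has been assumed, so this has to come from the finiteness of the rank.

\begin{Lemma}\label{lem:sum}
For every $t\ge0$,
\begin{equation}\label{eq:sum}
\sum_{k\ge1}\rho^{-k}\nu(b_1>0,\,b_k\le t)<\infty .
\end{equation}
\end{Lemma}

\begin{proof}
Choose $n$ such that $\theta:=G^{*n}[t,\infty)>0$. By \eqref{eq:rec}, $B^n_k=(B^0_{k+n}-Y_1-\dots-Y_n)^+$. Since $Y_i\ge S_i-c$, this gives $q_k\ge\theta\,\nu(b_{k+n}\le t)$. The left-hand side of \eqref{eq:abel} with $\xi=\nu$ is therefore bounded as $z\uparrow1/\rho$. By Fatou's lemma, \eqref{eq:sum} holds with $\pi$ in place of $\nu$.

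To transfer this to $\nu$, consider the subspace
\[
V_1:=\Big\{\xi\in V:\ \sum_k\rho^{-k}|\xi|(b_j>0,\,b_k\le t)<\infty\ \text{ for all }j\ge1,\ t\ge0\Big\}.
\]
It contains $\pi$, because for $k\ge j$
\[
\pi(b_j>0,\,b_k\le t)=\sum_{i=0}^{j-1}\rho^i\pi(b_1>0,\,b_{k-i}\le t).
\]
If $f=\bm1_{[0,r]}$, then
\[
|\xi T_f|(b_j>0,\,b_k\le t)\le|\xi|(b_{j+1}>0,\,b_{k+1}\le t+r),
\]
so $V_1$ is invariant under $T_f$. Being closed, it is invariant under $T$. Lemma~\ref{lem:V}(c) with $\xi=\pi$ now shows that $\nu\in V_1$.
\end{proof}

\subsection{Independence of the interdeparture times}

\begin{Proposition}\label{prop:iid}
The sequence $\{\tau_n\}$ is i.i.d., and $V=\mathbb R\nu$.
\end{Proposition}

\begin{proof}
By Lemmas~\ref{lem:V}(a) and~\ref{lem:sum}, the identity \eqref{eq:abel} holds for all $\xi\in V$, and we may let $z=z_m\uparrow1/\rho$ in it by dominated convergence. This defines linear functionals
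\[
u_t(\xi):=\lim_{m\to\infty}\frac1{\omega(z_m)}\sum_{k\ge0}z_m^k\,\xi(b_k\le t)
=\xi P(\BB)+\sum_{i\ge1}\rho^{-i}\xi P(b_1>0,\,b_i\le t)
\]
on $V$. The convergence is bounded on compact sets of $t$. Moreover $u_t(\xi K)=\rho u_t(\xi)$ and $u_0(\nu)=1$.

Let $f$ be bounded and supported in $[0,r]$. Separating $\{b_1=0\}$ from $\{b_1>0\}$ gives
\[
\xi T_f(b_k\le t)=\int f(s)\,\xi K(b_k\le t+s)\,G(\dd s)+e_k,
\]
where $|e_k|\le\|f\|_\infty|\xi|(b_1>0,\,b_{k+1}\le t+r)$. By Lemma~\ref{lem:sum}, $\sum_k\rho^{-k}|e_k|<\infty$. As $\omega(z_m)\to\infty$, the errors disappear in the limit, and
\begin{equation}\label{eq:comm}
u_t(\xi T_f)=\rho\int f(s)\,u_{t+s}(\xi)\,G(\dd s).
\end{equation}

Let $U$ be the complex span of $\{u_t:t\ge0\}$, a nonzero finite-dimensional space. By \eqref{eq:comm}, the adjoints of the $T_f$ with compactly supported $f$ map $U$ into itself. They commute on $U$, because
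\[
u_t(\xi T_{f'}T_f)=\rho^2\iint f(s)f'(s')\,u_{t+s+s'}(\xi)\,G(\dd s)\,G(\dd s')
\]
is symmetric in $f$ and $f'$. Hence they have a common eigenvector $u\ne0$:
\[
u(\xi T_f)=\chi(f)\,u(\xi),\qquad\xi\in V.
\]
By truncation this relation extends to all bounded $f$.

Lemma~\ref{lem:V}(b) shows that $u(\nu)\ne0$, so we may take $u(\nu)=1$. From $\nu T=\nu$ we get $\chi(1)=1$, and then Lemma~\ref{lem:V}(c) gives $u(\xi)=\xi(\BB)$. The eigenvector relation now reads
\[
\EE[Zf(Y_1)]=\chi(f)\,\EE Z
\]
for all bounded $\mathcal P$-measurable $Z$. Thus $Y_1$ is independent of $\mathcal P$, and the sequence is i.i.d. Lemma~\ref{lem:V}(a) gives $\dim V=1$.
\end{proof}

\subsection{The interdeparture law}

Let $h$ be the law of $Y_1$. Proposition~\ref{prop:iid} implies that $\bm B^0$ is independent of $\mathcal P$, and that
\begin{equation}\label{eq:one}
\nu K=\rho\nu,\qquad \nu T_f=h(f)\,\nu .
\end{equation}
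Let $v$ be the restriction of $\nu$ to $\{b_1>0\}$. It has mass $1-\rho$. For sequences with $b_i\to\infty$ put $n_t(\bm b):=\#\{i\ge1:b_i\le t\}$, and on those with $b_1>0$ define
\[
\Phi_tF(\bm b):=\rho^{-n_t(\bm b)}F\big(\Theta_t\sigma^{n_t(\bm b)}\bm b\big).
\]
The kernel $\Phi_t$ advances time by $t$, removes the customers who arrived meanwhile, and applies a weight $1/\rho$ for each of them. These kernels form a semigroup. Since $\rho^{-n}=1+(1-\rho)\sum_{j=1}^n\rho^{-j}$, the mass of $v\Phi_t$ is $(1-\rho)w(t)$, where
\begin{equation}\label{eq:w}
w(t):=1+\sum_{j\ge1}\rho^{-j}v(b_j\le t).
\end{equation}
This is finite by Lemma~\ref{lem:sum}.

\begin{Lemma}\label{lem:tilt}
There is $\kappa>0$ such that $h(\dd y)=\rho e^{\kappa y}G(\dd y)$. If $G$ is not concentrated on a lattice $\delta\mathbb Z$, then $w(t)=e^{\kappa t}$ and $v\Phi_t=e^{\kappa t}v$ for all $t\ge0$.
\end{Lemma}

\begin{proof}
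Let $F$ be bounded, let $f$ be bounded and supported in $[0,r]$, and put
\[
F_k(\bm b):=\bm1\{n_0(\bm b)=k\}F(\sigma^k\bm b).
\]
We evaluate both sides of $\nu T_f=h(f)\nu$ at $F_k$. The right-hand side gives $h(f)\rho^kv(F)$.

On the left-hand side, the contribution of $\{b_1>0\}$ is $O(v(b_{k+1}\le r))$, which is $o(\rho^k)$ by Lemma~\ref{lem:sum}. By $\nu K=\rho\nu$, the contribution of $\{b_1=0\}$ is
\[
\rho\int f(s)\,\nu(F_k\circ\Theta_s)\,G(\dd s)
=\rho\int f(s)\sum_{j=0}^k\rho^{k-j}\,v\big(\bm1\{n_s=j\}\,F\circ\Theta_s\sigma^j\big)\,G(\dd s).
\]
Dividing by $\rho^k$ and letting $k\to\infty$, we obtain
\[
h(f)\,v(F)=\rho\int f(s)\,v\Phi_s(F)\,G(\dd s).
\]
Taking $F\equiv1$ gives $h(\dd s)=\rho w(s)G(\dd s)$. Letting $F$ run through a countable determining class then shows that
\[
H:=\{s\ge0:v\Phi_s=w(s)v\}
\]
has full $G$-measure.

For $s\in H$ and $t\ge0$, the semigroup property gives $v\Phi_{s+t}=w(s)\,v\Phi_t$, and so $w(s+t)=w(s)w(t)$. Hence $H$ is closed under sums and nonnegative differences. It is thus the nonnegative part of a subgroup of $\mathbb R$, and this subgroup is nontrivial because $G\neq\delta_0$. On $H$ the function $w$ is multiplicative and nondecreasing, so $w(s)=e^{\kappa s}$ there for some $\kappa\ge0$. Since $h$ has mass one and $\rho<1$, we have $\kappa>0$.

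If $G$ is not concentrated on a lattice, then $H$ is dense in $[0,\infty)$. For bounded continuous $F$, the map $t\mapsto v\Phi_t(F)$ is right-continuous by dominated convergence. The last claim follows.
\end{proof}

Proposition~\ref{prop:iid}, Equation~\eqref{eq:one} and Lemma~\ref{lem:tilt} together give the rigidity theorem.

\begin{theorem}\label{th:rigid}
Assume Conditions~\ref{cond:basic} and~\ref{cond:unb}. If $\{\tau_n\}$ has finite rank, then it is i.i.d., and there is $\kappa>0$ such that $\EE e^{\kappa S_0}<\infty$ and
\[
\PP(\tau_1\in\dd x)=\frac{e^{\kappa x}\,\PP(S_0\in\dd x)}{\EE e^{\kappa S_0}}.
\]
If $c=0$, then $N_0$ is independent of $\{\tau_n\}_{n\le0}$, and $\PP(N_0\ge k)=(\EE e^{\kappa S_0})^{-k}$.
\end{theorem}

\section{Case $c=0$}\label{sec:zero}

It remains to decide when an exponentially tilted output is possible. In Sections~\ref{sec:dens} and~\ref{sec:two} we keep the assumptions of Section~\ref{sec:rigid} and add the following.

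\begin{Condition}\label{cond:zero}
We have $c=0$ and $G(\{0\})=0$.
\end{Condition}

Then $B^0_i=(a_i-d_0)^+$. Moreover $G$ is not concentrated on a lattice, so all of Lemma~\ref{lem:tilt} applies.

\subsection{The service density}\label{sec:dens}

Let $\Delta$ be either $\BB$ or $\{b_1=b_2\}$. For $t\geq 0$ and a Borel set $I\subset(0,\infty)$, Lemma~\ref{lem:tilt} gives
\[
v(b_1\in t+I,\,\Delta)\le v\Phi_t(b_1\in I,\,\Delta)=e^{\kappa t}v(b_1\in I,\,\Delta).
\]
So the measure $e^{-\kappa x}v(b_1\in\dd x,\Delta)$ decreases under shifts, and its distribution function is concave. Consequently
\[
v(b_1\in\dd x)=e^{\kappa x}\psi(x)\,\dd x,\qquad v(b_1=b_2\in\dd x)=e^{\kappa x}\psi_*(x)\,\dd x,
\]
with $\psi$ and $\psi_*$ nonincreasing and right-continuous on $[0,\infty)$. Define
\[
A(t):=\rho-e^{-\kappa t}\nu(b_1\le t).
\]
By \eqref{eq:w} and $w(t)=e^{\kappa t}$,
\begin{equation}\label{eq:A}
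e^{\kappa t}A(t)=\int_0^te^{\kappa x}\big(\rho\kappa-\psi(x)\big)\,\dd x=\sum_{j\ge2}\rho^{1-j}v(b_j\le t).
\end{equation}
The right-hand side is nondecreasing, so $\psi\le\rho\kappa$. The function $A$ is locally Lipschitz and has a right derivative $A'$ at every point. Since $A(t)\to\rho$ as $t\to\infty$, there is $y_0\in[0,\infty)$ such that $A=0$ on $[0,y_0]$ and $A>0$ on $(y_0,\infty)$.

\begin{Lemma}\label{lem:dens}
The law $G$ has a density $g$ which is continuous and nonincreasing on $(0,\infty)$, and constant on $(0,y_0)$. If $g$ is bounded near $0$, or if $X_0>0$ a.s., then $v(b_1=b_2)=0$.
\end{Lemma}

\begin{proof}
Since $Y_1=B^0_1+S_1$, Lemma~\ref{lem:tilt} gives
\[
\rho(e^{\kappa y}-1)\,G(\dd y)=\Big(\int_{[0,y]}e^{\kappa(y-s)}\psi(y-s)\,G(\dd s)\Big)\dd y .
\]
Thus $G$ has a density $g$. Put $\tilde g(y):=e^{-\kappa y}g(y)$, and let $\eta$ be the positive measure $-\dd\psi$ on $(0,\infty)$. Then
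\[
\rho(1-e^{-\kappa y})\,g(y)=(\psi*\tilde g)(y)=\int_0^y\big(\psi(0)\tilde g-\eta*\tilde g\big)(s)\,\dd s .
\]
So $g$ may be taken locally absolutely continuous on $(0,\infty)$, and almost everywhere
\begin{equation}\label{eq:gprime}
\rho(1-e^{-\kappa y})\,g'(y)=-\big(\rho\kappa-\psi(0)\big)\tilde g(y)-(\eta*\tilde g)(y)\le0 .
\end{equation}
Hence $g$ is nonincreasing, and it is positive near $0$. On $(0,y_0)$ we have $\psi=\rho\kappa$ by \eqref{eq:A}, so $g'=0$ there.

If $X_0>0$ a.s., then $0<B^0_1=B^0_2$ has probability zero. Suppose instead that $g$ is bounded near $0$. If $\psi(0)<\rho\kappa$, then \eqref{eq:gprime} would give $g'(y)/g(y)\le-\varepsilon/y$ near $0$ for some $\varepsilon>0$, and $g$ would be unbounded. So $\psi(0)=\rho\kappa$, and \eqref{eq:A} yields $v(b_2\le t)=o(t)$ as $t\downarrow0$. This forces $\psi_*(0)=0$. By monotonicity $\psi_*\equiv0$.
\end{proof}

\subsection{Two consecutive arrivals}\label{sec:two}

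A nonincreasing density can be deconvolved by a positive measure. Indeed, write $\hat g$ for the Laplace transform of $g$. Then $g$ is the tail of the L\'evy measure of a driftless subordinator with Laplace exponent $s\hat g(s)$. Its potential measure $L$ is locally finite and has Laplace transform $1/(s\hat g(s))$ \cite[Chapter~III]{Bertoin}. Therefore
\begin{equation}\label{eq:L}
(g*L)(x)=1\quad\text{for almost every }x>0 .
\end{equation}
We use $L$ to compute the joint law of $(b_1,b_2)$, and then impose that it has no mass on the diagonal away from the origin.

\begin{Proposition}\label{prop:mm1}
If $v(b_1=b_2)=0$, then the queue is M/M/1.
\end{Proposition}

\begin{proof}
{\bf The joint law.} Fix $r>0$ and let $m_r(\dd x):=\nu(b_1\in\dd x,\,b_2\le r)$. On $\{Y_1\le r\}$, the event $\{B^0_2\le r\}$ coincides with $\{B^1_1\le r-Y_1\}$. By \eqref{eq:one}, $\bm B^1$ is independent of $Y_1$. Hence, for almost every $y\in(0,r)$,
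\[
(m_r*g)(y)=\rho e^{\kappa y}g(y)\,\nu(b_1\le r-y)=\rho e^{\kappa r}g(y)\big(\rho-A(r-y)\big).
\]
Convolve both sides with $L$, evaluate at $x<r$, and put $t=r-x$. This gives
\begin{equation}\label{eq:joint}
\nu(b_1\le x,\,b_2\le x+t)=\rho e^{\kappa(x+t)}\big(\rho-J_t(x)\big)
\end{equation}
for almost every $(x,t)$, where
\[
J_t(x):=\int_{[0,x]}g(x-y)A(t+y)\,L(\dd y).
\]
Both sides of \eqref{eq:joint} are right-continuous in $t$ when $(g*L)(x)=1$. So for almost every $x$ the identity holds for all $t\ge0$. Subtracting it from the same identity at $(x+t,0)$, we find that for each $t>0$ and almost every $x$,
\begin{equation}\label{eq:diag}
\nu(x<b_1,\ b_2\le x+t)=\rho e^{\kappa(x+t)}\big(J_t(x)-J_0(x+t)\big).
\end{equation}

{\bf The diagonal.} The integral over $x>0$ of the left-hand side of \eqref{eq:diag} is at most $t\,v(b_2-b_1<t)$. By hypothesis this is $o(t)$ as $t\downarrow0$. On the other hand, \eqref{eq:L} and dominated convergence give $(J_t-J_0)/t\to g*(A'L)$ in $L^1$ on bounded intervals. Therefore
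\[
\frac{J_0(\cdot+t)-J_0}{t}\longrightarrow g*(A'L)
\]
in the same sense, so $g*(A'L)$ is the distributional derivative of $J_0$ on $(0,\infty)$.

For almost every $x$ we have $0\le J_0(x)\le\sup_{[0,x]}A$, and this bound tends to $0$ with $x$. Hence $g*(AL)=J_0=g*1*(A'L)$. We cancel $g$ by convolving with $L$, and obtain
\begin{equation}\label{eq:AL}
A(y)\,L(\dd y)=\Big(\int_{[0,y]}A'\,\dd L\Big)\dd y .
\end{equation}
On $(y_0,\infty)$, where $A>0$, this shows that $L$ has a locally absolutely continuous density $l$ with $(Al)'=A'l$. So $l$ is constant. Since $s\int e^{-sy}L(\dd y)=1/\hat g(s)\to1$ as $s\downarrow0$, that constant is $1$.

{\bf Exclusion of $y_0>0$.} Suppose that $y_0>0$. By Lemma~\ref{lem:dens}, $g$ equals a constant $g_0>0$ on $(0,y_0)$. By \eqref{eq:L}, $L=\delta_0/g_0$ on $[0,y_0)$. Take $t=3y_0/4$ and $x\in(y_0/2,y_0)$. Then
\[
J_t(x)=A(t)=0,\qquad J_0(x+t)\ge g_0\int_{y_0}^{x+t}A(y)\,\dd y>0 .
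\]
The right-hand side of \eqref{eq:diag} is then negative, which is impossible.

{\bf Conclusion.} Thus $y_0=0$ and $L=L(\{0\})\delta_0+\dd y$. This means $1/\hat g(s)=1+L(\{0\})s$, so $G$ is exponential, say with rate $\mu$. By Lemma~\ref{lem:tilt}, the $\tau_n$ are i.i.d.\ exponential with rate $\lambda=\mu-\kappa>0$.

By Burke's theorem, the M/M/1 queue with rates $\lambda$ and $\mu$ has the same output law. By Lemma~\ref{lem:inj}, it has the same state law $\nu$. Finally, $\nu$ determines the law of the input. Indeed, $X_{n+i}=B^0_{n+i}-B^0_{n+i-1}$ for all $i\ge1$ on the event $\{B^0_n>0\}$, whose probability tends to one, and $\{X_n\}$ is stationary.
\end{proof}

\subsection{Characterizations of the M/M/1 queue}

We now drop all standing assumptions other than Condition~\ref{cond:basic}, and state the main results.

\begin{theorem}\label{th:finite}
Suppose that $X_0>0$ and $S_0>0$ a.s., that $0$ is in the support of $S_0$, and that $N_0$ is unbounded. Then $\{\tau_n\}$ has finite rank if and only if the queue is M/M/1.
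\end{theorem}

\begin{proof}
Sufficiency is Burke's theorem. Conversely, Conditions~\ref{cond:unb} and~\ref{cond:zero} hold, so Lemma~\ref{lem:dens} and Proposition~\ref{prop:mm1} apply.
\end{proof}

When the output is a RAP, no side conditions are needed.

\begin{theorem}\label{th:rap}
Under Condition~\ref{cond:basic}, the departure process is a RAP if and only if the queue is M/M/1.
\end{theorem}

\begin{proof}
Again only necessity requires proof. The rank is finite by Example~\ref{ex:rap}. The densities \eqref{eq:rap} are real analytic, and hence positive almost everywhere. So
\[
\PP(\tau_1+\dots+\tau_{k+1}\le\varepsilon)>0\qquad\text{for all }k\ge0,\ \varepsilon>0 .
\]
Since $\tau_1\ge S_1$, we get $c=0$. As $\EE S_0>0$, the service time is not constant.

Choose $\varepsilon>0$ with $\PP(S_1\ge\varepsilon)>0$. The event $\{a_{k+1}\le d_0+\varepsilon\}$ has positive probability, because $a_{k+1}\le d_{k+1}$, and it is independent of $S_1$. Together with $S_1\ge\varepsilon$ it implies $N_1\ge k$. Thus Condition~\ref{cond:unb} holds.

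By Theorem~\ref{th:rigid}, $G$ has a density proportional to $e^{-\kappa y}\bm\alpha e^{Cy}D\bm1$, which is bounded near $0$. So Condition~\ref{cond:zero} holds, and Lemma~\ref{lem:dens} and Proposition~\ref{prop:mm1} complete the proof.
\end{proof}

The stationary interarrival sequence of an irreducible MAP is ergodic, and every finite MAP is a RAP. Hence we obtain the following.

\begin{Corollary}[Olivier--Walrand conjecture]
Consider a stable stationary MAP/PH/1 queue with irreducible arrival process and positive mean service time. Its departure process is a MAP with finitely many phases if and only if the arrival process is Poisson and the service law is exponential.
\end{Corollary}

\begin{remark}
The conclusion concerns the laws of the input and the service, whose representations need not be minimal. Ergodicity cannot be dropped: a mixture of two Poisson processes passes unchanged in law through a fast enough exponential server. We do not know whether the assumption $X_0>0$ can be removed from Theorem~\ref{th:finite}.
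\end{remark}

\section{Tandems, fixed points and fluid processes}\label{sec:app}

Because Theorem~\ref{th:rap} allows an arbitrary input, it can be iterated along a line of queues. In particular, a later station can never repair the loss of rationality at an earlier one.

\begin{Corollary}
Let a stationary ergodic input with finite mean interarrival time feed $k$ single-server stations in series, in the stationary regime. Suppose that the service sequences are i.i.d., independent of each other and of the input, with means in $(0,\EE X_0)$. Then the output of the last station is a RAP if and only if the input is Poisson and all $k$ service laws are exponential.
\end{Corollary}

\begin{proof}
The input to each station is stationary and ergodic, has mean interarrival time $\EE X_0$, and is independent of that station's service times. If the output of station $k$ is a RAP, then by Theorem~\ref{th:rap} its service law is exponential and its input is Poisson. That input is the output of station $k-1$, and we continue backwards. The converse is Burke's theorem.
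\end{proof}

An input is a \emph{fixed point} if $\{\tau_n\}$ has the same law as $\{X_n\}$. Mairesse and Prabhakar \cite{MP} construct fixed points for general service laws, and Georgiou, Rassoul-Agha and Sepp\"al\"ainen \cite{GRS} use them to construct the Busemann functions of last-passage percolation. The next result shows that, for continuous service laws other than the shifted exponential, these fixed points have no finite hidden Markov description.

\begin{Corollary}
Suppose that $\PP(S_0=c)=0$ and that $S_0-c$ is not exponential. Then every fixed point satisfying Condition~\ref{cond:basic} has infinite rank.
\end{Corollary}

\begin{proof}
Since $X_0$ has the law of $\tau_0\ge S_0$, we have $X_0>c$ a.s. Subtracting $c$ from all $X_n$ and $S_n$ subtracts $c$ from all $\tau_n$. So we may assume that $c=0$ and $X_0,S_0>0$ a.s. By Theorem~\ref{th:finite}, it suffices to show that $N_0$ is unbounded.

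Fix $k$, let $m$ be the essential infimum of $a_k$, and choose $\varepsilon>0$ with $\PP(S_0\ge\varepsilon)>0$. We have
\[
d_k-d_0\le(a_k-S_0)^++S_1+\dots+S_k,
\]
and the variables $a_k,S_0,\dots,S_k$ are independent. The left-hand side has the law of $a_k$, so $m\le(m-\varepsilon)^+$. Hence $m=0$, and $\PP(N_0\ge k)\ge\PP(a_k\le\varepsilon\le S_0)>0$.
\end{proof}

Finally, we return to the fluid processes of \cite{BNNP}. Suppose that $X_0,S_0>0$ a.s., and put $W_n:=d_n-a_n$. Let $\{R_t\}_{t\ge0}$ start at $W_1-S_1$ and move at unit speed, alternately rising for time $S_n$ and falling for time $X_{n+1}$, $n\ge1$. With $I_t:=\sup_{s\le t}(-R_s)^+$, the process $R+I$ is the associated fluid queue, and $R+2I$ is the \emph{Pitman transform} of $R$. For two-state Markov fluids this transform has a Burke property; see Hambly, Martin and O'Connell \cite{HMO}. Among the processes $R$ just described, these are the only ones whose transform is RAP-modulated.

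\begin{Corollary}
Suppose that $\{R_t+2I_t-R_0\}_{t\geq 0}$ is distributed as the level process of a RAP-modulated fluid process with rates $\pm1$. Then $\{X_n\}$ and $\{S_n\}$ are i.i.d.\ exponential sequences, so that $R$ is a two-state Markov fluid.
\end{Corollary}

\begin{proof}
At the end of the $n$th rise of $R$, the fluid queue equals $W_n$. The Pitman transform then falls for time $\min(W_n,X_{n+1})>0$, and rises for time $(X_{n+1}-W_n)^++S_{n+1}=\tau_{n+1}$. So its rises after the first have lengths $\tau_2,\tau_3,\dots$

In a RAP-modulated fluid process with parameters $C^\pm$, $D^{+-}$ and $D^{-+}$, the exit formula of \cite[Section~3.3]{BNNP} states the following. Starting from an orbit value $\bm x$ in the rising set, the mean orbit value on first leaving that set during $\dd t$ is $\bm xe^{C^+t}D^{+-}\dd t$. The same holds for the falling set with the signs exchanged. By the strong Markov property, the lengths of successive rises therefore have densities \eqref{eq:rap} with
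\[
C=C^+,\qquad D=D^{+-}(-C^-)^{-1}D^{-+}.
\]
Theorem~\ref{th:rap} now applies.
\end{proof}

\begin{thebibliography}{99}\small
\bibitem{AB} S.~Asmussen and M.~Bladt. Point processes with finite-dimensional conditional probabilities. \emph{Stochastic Process. Appl.}, 82:127--142, 1999.
\bibitem{BG} N.~G. Bean and D.~A. Green. When is a MAP Poisson? \emph{Math. Comput. Modelling}, 31:31--46, 2000.
\bibitem{BGT} N.~G. Bean, D.~A. Green, and P.~G. Taylor. The output process of an MMPP/M/1 queue. \emph{J. Appl. Probab.}, 35:998--1002, 1998.
\bibitem{BNNP} N.~G. Bean, G.~T. Nguyen, B.~F. Nielsen, and O.~Peralta. RAP-modulated fluid processes: first passages and the stationary distribution. arXiv:2101.03242, 2021.
\bibitem{BN} N.~G. Bean and B.~F. Nielsen. Quasi-birth-and-death processes with rational arrival process components. \emph{Stoch. Models}, 26:309--334, 2010.
\bibitem{BW} M.~Berman and M.~Westcott. On queueing systems with renewal departure processes. \emph{Adv. Appl. Probab.}, 15:657--673, 1983.
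\bibitem{Bertoin} J.~Bertoin. \emph{L\'evy Processes}. Cambridge University Press, 1996.
\bibitem{Burke} P.~J. Burke. The output of a queuing system. \emph{Oper. Res.}, 4:699--704, 1956.
\bibitem{Daley} D.~J. Daley. The correlation structure of the output process of some single server queueing systems. \emph{Ann. Math. Statist.}, 39:1007--1019, 1968.
\bibitem{DFM} R.~L. Disney, R.~L. Farrell, and P.~R. De~Morais. A characterization of M/G/1 queues with renewal departure processes. \emph{Management Sci.}, 19:1222--1228, 1973.
\bibitem{GOP} A.~Ganesh, N.~O'Connell, and B.~Prabhakar. Invariant rate functions for discrete-time queues. \emph{Ann. Appl. Probab.}, 13:446--474, 2003.
\bibitem{GRS} N.~Georgiou, F.~Rassoul-Agha, and T.~Sepp\"al\"ainen. Stationary cocycles and Busemann functions for the corner growth model. \emph{Probab. Theory Related Fields}, 169:177--222, 2017.
\bibitem{Green} D.~A. Green. \emph{Departure Processes from MAP/PH/1 Queues}. PhD thesis, The University of Adelaide, 1999.
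\bibitem{HMO} B.~M. Hambly, J.~B. Martin, and N.~O'Connell. Pitman's $2M-X$ theorem for skip-free random walks with Markovian increments. \emph{Electron. Commun. Probab.}, 6:73--77, 2001.
\bibitem{Heller} A.~Heller. On stochastic processes derived from Markov chains. \emph{Ann. Math. Statist.}, 36:1286--1291, 1965.
\bibitem{Loynes} R.~M. Loynes. The stability of a queue with non-independent inter-arrival and service times. \emph{Proc. Cambridge Philos. Soc.}, 58:497--520, 1962.
\bibitem{MP} J.~Mairesse and B.~Prabhakar. The existence of fixed points for the $\cdot$/GI/1 queue. \emph{Ann. Probab.}, 31:2216--2236, 2003.
\bibitem{OW} C.~Olivier and J.~Walrand. On the existence of finite-dimensional filters for Markov-modulated traffic. \emph{J. Appl. Probab.}, 31:515--525, 1994.
\bibitem{Peralta} O.~Peralta. Rational arrival processes with strictly positive densities need not be Markovian. arXiv:2603.28047, 2026.
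\bibitem{Titchmarsh} E.~C. Titchmarsh. The zeros of certain integral functions. \emph{Proc. London Math. Soc.}, 25:283--302, 1926.
\end{thebibliography}

\end{document}
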